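\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}^{4}}
\newcommand{\Sp}{\mathbb{S}^{3}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{\Delta_{\mathbb{H}}}
\newcommand{\grad}{\nabla_{\mathbb{H}}}

\begin{document}

\title[A short proof of the Hardy-Adams inequality]{A short proof of the sharp Hardy-Adams inequality on hyperbolic space of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Lu and Yang: for each $\alpha>0$, the integral
\[
\int_{\B}(e^{32\pi^{2}u^{2}}-1-32\pi^{2}u^{2})\,dV
\]
over the hyperbolic space $\B$ is bounded on the set of $u\in C_0^\infty(\B)$ satisfying
\[
\int_{\B}\Big(-\Lap-\frac94\Big)(-\Lap+\alpha)u\cdot u\,dV\le1 .
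\]
We cut $u$ into frequency bands, apply the Cauchy-Schwarz and Chebyshev inequalities, and sum a series. The only other tools are the Plancherel theorem on $\B$ and the Sobolev inequality in $\R^5$. No Green function estimates or rearrangements are needed, nor are the lemmas of O'Neil and Adams.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simple proof of the sharp Hardy-Adams inequality of Lu and Yang \cite{LY} on the four-dimensional hyperbolic space.

We start with the Euclidean background. On a bounded planar domain $\Omega$, functions in $W^{1,2}_0(\Omega)$ need not be bounded, but their squares are exponentially integrable (Trudinger \cite{Tr}). Moser \cite{Mo} showed that $\int_\Omega e^{\beta u^2}dx$ is bounded under the condition $\|\nabla u\|_2\le1$ exactly when $\beta\le4\pi$. Adams \cite{Ad} treated derivatives of higher order, and for the Laplacian in $\R^4$ his result reads as follows.

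\begin{theorem}[Adams]\label{th:adams}
Let $\Omega\subset\R^4$ be a bounded domain. The integral $\int_\Omega e^{\beta u^2}dx$ is bounded on $\{u\in C_0^\infty(\Omega):\|\Delta u\|_2\le1\}$ if and only if $\beta\le32\pi^2$.
\end{theorem}

On the unit disk, Wang and Ye \cite{WY} found that Moser's exponent survives when the optimal Hardy term is subtracted from the Dirichlet integral. Mancini, Sandeep and Tintarev \cite{MST} gave a version of this result with the hyperbolic measure. The theorem of Lu and Yang is its four-dimensional counterpart.

We fix some notation. Let $\B$ be the unit ball of $\R^4$ with the metric $4(1-|x|^2)^{-2}|dx|^2$. We write $dV=16(1-|x|^2)^{-4}dx$ for its volume element, $\grad$ for its gradient and $\Lap$ for its Laplace-Beltrami operator. For real-valued $u\in C_0^\infty(\B)$ put
\[
Q_\alpha(u)=\int_{\B}\Big(-\Lap-\frac94\Big)(-\Lap+\alpha)u\cdot u\,dV .
\]

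\begin{theorem}\label{th:main}
For every $\alpha>-9/4$ there is a constant $C_\alpha$ such that
\[
\int_{\B}(e^{32\pi^{2}u^{2}}-1-32\pi^{2}u^{2})\,dV\le C_\alpha
\]
whenever $u\in C_0^\infty(\B)$ and $Q_\alpha(u)\le1$.
\end{theorem}

For $\alpha>0$ this is the main theorem of \cite{LY}. The larger range is also known \cite{LLY2,Bh}, and costs nothing here. The case $\alpha=1/4$ yields the other results of \cite{LY}, which we collect in one statement.

\begin{theorem}\label{th:cons}
Let $\lambda\le9$. On the set of $u\in C_0^\infty(\B)$ satisfying
\begin{equation}\label{eq:hardy}
\int_{\B}|\Delta u|^2dx-\lambda\int_{\B}\frac{u^2}{(1-|x|^2)^4}dx\le1,
\end{equation}
the integrals
\[
\int_{\B}(e^{32\pi^{2}u^{2}}-1-32\pi^{2}u^{2})\,dV\qquad\text{and}\qquad\int_{\B}e^{32\pi^2u^2}dx
\]
are bounded. If $\lambda<9$, so is $\int_{\B}(e^{32\pi^2u^2}-1)\,dV$.
\end{theorem}

The proof in \cite{LY} represents $u$ as a potential. The kernels of $(-\Lap-9/4)^{-1}$, $(-\Lap-9/4)^{-1/2}$ and $(-\Lap+\alpha)^{-1/2}$ are estimated from the explicit heat kernel and then rearranged. O'Neil's lemma is applied twice, and Adams' one-dimensional argument is adapted to the resulting integral. The extensions to all dimensions by Li, Lu and Yang \cite{LLY1,LLY2} and to symmetric spaces by Bhowmik \cite{Bh} also rest on kernel asymptotics at the diagonal and at infinity. The general theorem of Fontana and Morpurgo \cite{FM} takes bounds for the rearranged kernel as its hypotheses.

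We work with the Plancherel measure instead. We cut the spectrum into consecutive bands, chosen so that the part of $\sqrt{32\pi^2}\,u$ in the $k$th band is bounded by $a_k$, where $a_k^2$ is the share of $Q_\alpha(u)$ carried by that band. The $n$th band ends at a frequency comparable to $e^{n/4}$, so Chebyshev's inequality controls the later bands outside a set of volume $O(e^{-n})$. What remains is essentially to bound $\sum_n\exp((a_1+\dots+a_n)^2-n)$, and this follows from the triangle inequality in $\ell^2$.

Several ideas in this argument have earlier sources. Estimating low frequencies in $L^\infty$ and high frequencies in $L^2$ is the method of Chemin and Xu \cite{CX} and Rumin \cite{Ru} for Sobolev inequalities. Arora, Nam and Nguyen \cite{ANN} applied it to Moser-Trudinger inequalities for orthonormal families. The closest work known to us is that of Chen and Ma \cite[Section 9]{CM}, who derive critical exponential inequalities on surfaces from an on-diagonal heat kernel bound, by spectral calculus and Adams' lemma; their global inequality has a positive $L^2$ term in the energy. Our Lemma \ref{lm:seq} is a discrete relative of the one-dimensional lemmas of Moser and Adams (see also Marshall \cite{Ma}), and comparing two nearly extremal indices is an idea from the Adams-Garsia argument in \cite{Ad}. A different reduction to sequences, for radial functions in the plane, was used by Ibrahim, Masmoudi and Nakanishi \cite{IMN}. Finally, we treat small and large values of $u$ separately, as do Lam and Lu \cite{LL} and Lu and Yang \cite{LY}. None of the results of these papers is assumed in the proof of Theorem \ref{th:main}, and neither is Theorem \ref{th:adams}.

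The note is arranged as follows. Section 2 recalls the Plancherel theorem and a Poincar\'e-Sobolev inequality. Section 3 estimates the level sets of $u$. Section 4 contains the proofs of Theorems \ref{th:main} and \ref{th:cons}.

\section{Preliminaries on the Fourier transform and the Poincar\'e-Sobolev inequality}

Let $\sigma$ be the rotation invariant probability measure on $\Sp$. For $s>0$ and $\zeta\in\Sp$ define
\[
e_{s,\zeta}(x)=\left(\frac{1-|x|^2}{|x-\zeta|^2}\right)^{\frac32+is},\qquad
\widehat u(s,\zeta)=\int_{\B}u\,\overline{e_{s,\zeta}}\,dV .
\]
Then $-\Lap e_{s,\zeta}=(s^2+9/4)e_{s,\zeta}$. The function $\zeta\mapsto|e_{s,\zeta}(x)|^2$ is the hyperbolic Poisson kernel, that is, the Jacobian on $\Sp$ of a M\"obius map of the ball sending $x$ to $0$. Hence
\begin{equation}\label{eq:poisson}
\int_{\Sp}|e_{s,\zeta}(x)|^2d\sigma(\zeta)=1 .
\end{equation}

The Plancherel theorem (\cite[Chapter III, Theorem 1.5]{He}; see \cite{CH} for the explicit density) says that $u\mapsto\widehat u$ extends to a unitary map of $L^2(\B,dV)$ onto $L^2((0,\infty)\times\Sp,d\nu\,d\sigma)$, where
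\begin{equation}\label{eq:nu}
d\nu(s)=\frac1{8\pi^2}\left|\frac{\Gamma(\frac32+is)}{\Gamma(is)}\right|^2ds
=\frac{1}{8\pi^2}\,s\Big(s^2+\frac14\Big)\tanh(\pi s)\,ds .
\end{equation}
The inverse map is the adjoint. It sends a square integrable $g(s,\zeta)$ that vanishes for large $s$ to the function $x\mapsto\iint g(s,\zeta)e_{s,\zeta}(x)\,d\sigma\,d\nu$.

Normalizations vary in the literature, so we note a check on the factor $1/(8\pi^2)$. By \eqref{eq:poisson}, the heat kernel on the diagonal equals $\int_0^\infty e^{-t(s^2+9/4)}d\nu(s)$. With \eqref{eq:nu} this is asymptotic to $(4\pi t)^{-2}$ as $t\to0$, as it must be.

From now on we fix $\alpha>-9/4$ and set
\[
b=\alpha+\frac94>0,\qquad q(s)=s^2(s^2+b).
\]
The Plancherel theorem and the inequality $q(s)\ge bs^2$ give
\begin{equation}\label{eq:Q}
Q_\alpha(u)=\int_0^\infty\!\!\int_{\Sp}q\,|\widehat u|^2\,d\sigma\,d\nu
\ \ge\ b\int_{\B}\Big(|\grad u|^2-\frac94u^2\Big)dV .
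\end{equation}

The next lemma will be needed only where $u$ is small. It is a case of the Poincar\'e-Sobolev inequality of Maz'ya \cite{Mz} and Mancini and Sandeep \cite{MS}. We choose the exponent $10/3$ because the known device of adding one dimension then proves it at once.

\begin{lemma}\label{lm:PS}
There is an absolute constant $C$ such that, for $u\in C_0^\infty(\B)$,
\[
\left(\int_{\B}|u|^{10/3}dV\right)^{3/5}\le C\int_{\B}\Big(|\grad u|^2-\frac94u^2\Big)dV .
\]
\end{lemma}

\begin{proof}
Pass to the half-space model $\{(\xi,y):\xi\in\R^3,\ y>0\}$, with metric $y^{-2}(|d\xi|^2+dy^2)$, and write $u=y^{3/2}w$. Then
\begin{align*}
|u|^{10/3}dV&=y|w|^{10/3}\,d\xi\,dy,\\
\Big(|\grad u|^2-\frac94u^2\Big)dV&=\big(y|\nabla w|^2+3w\,\partial_yw\big)\,d\xi\,dy,
\end{align*}
and the term $3w\,\partial_yw$ integrates to zero. In polar coordinates for $z\in\R^2$, the assertion is therefore the Sobolev inequality $\|W\|_{10/3}^2\le C\|\nabla W\|_2^2$ for the function $W(\xi,z)=w(\xi,|z|)\in C_0^\infty(\R^5)$.
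\end{proof}

\section{Sharp estimates for the level sets}

For a square summable sequence $a=(a_k)_{k\ge1}$ of nonnegative numbers we write
\[
S_n=a_1+\dots+a_n,\qquad r_n=\Big(\sum_{k>n}a_k^2\Big)^{1/2}.
\]

\begin{lemma}\label{lm:level}
Let $u\in C_0^\infty(\B)$ satisfy $Q_\alpha(u)=1$, and put $U=\sqrt{32\pi^2}\,u$. There are numbers $a_k\ge0$ with $\sum_{k\geq1}a_k^2=1$ such that
\[
V\big(\{|U|>S_n+r_n\}\big)\le A_\alpha e^{-n},\qquad n\ge1,
\]
where $A_\alpha$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:nu},
\[
h(s):=32\pi^2\int_0^s\frac{d\nu}{q}=4\int_0^s\frac{t^2+\frac14}{t^2+b}\cdot\frac{\tanh\pi t}{t}\,dt .
\]
The last integrand is positive, bounded near $0$, and equal to $t^{-1}+O(t^{-3})$ at infinity. So $h$ is an increasing bijection of $[0,\infty)$, and $h(s)=4\log s+O(1)$ as $s\to\infty$. Define $s_n$ by $h(s_n)=n$ for $n\ge0$. Then, for some $A_\alpha$,
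\begin{equation}\label{eq:sn}
32\pi^2s_n^{-4}\le A_\alpha e^{-n},\qquad n\ge1 .
\end{equation}

For $k\ge1$ set
\[
a_k^2=\int_{s_{k-1}}^{s_k}\int_{\Sp}q\,|\widehat u|^2\,d\sigma\,d\nu,\qquad
U_k(x)=\int_{s_{k-1}}^{s_k}\int_{\Sp}\widehat U(s,\zeta)\,e_{s,\zeta}(x)\,d\sigma\,d\nu .
\]
We have $\sum a_k^2=1$ by \eqref{eq:Q}. The Cauchy-Schwarz inequality and \eqref{eq:poisson} give, for every $x\in\B$,
\begin{equation}\label{eq:low}
|U_k(x)|^2\le a_k^2\cdot32\pi^2\int_{s_{k-1}}^{s_k}\frac{d\nu}{q}=a_k^2 .
\end{equation}
The remainder $R_n=U-U_1-\dots-U_n$ has Fourier transform $\mathbf 1_{\{s>s_n\}}\widehat U$. Since $q(s)\ge s^4$, it follows from \eqref{eq:sn} that
\begin{equation}\label{eq:high}
\int_{\B}|R_n|^2dV=32\pi^2\int_{s_n}^\infty\!\int_{\Sp}|\widehat u|^2\,d\sigma\,d\nu\le A_\alpha e^{-n}r_n^2 .
\end{equation}
By \eqref{eq:low}, the set $\{|U|>S_n+r_n\}$ is contained in $\{|R_n|>r_n\}$. By \eqref{eq:high} and Chebyshev's inequality, the latter set has volume at most $A_\alpha e^{-n}$ (it is a null set if $r_n=0$).
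\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Phi(t)=e^t-1-t$. This function increases on $[0,\infty)$, and $Q_\alpha(u)>0$ for $u\neq0$ by \eqref{eq:Q}, so we may assume that $Q_\alpha(u)=1$. Take $U$ and $(a_k)$ from Lemma \ref{lm:level}, and let $E_n=\{|U|>S_n+r_n\}$. We have to bound $\int_{\B}\Phi(U^2)\,dV$.

Outside $E_1$ we have $U^2\le(a_1+r_1)^2\le2$, and hence $\Phi(U^2)\le CU^4\le C'|U|^{10/3}$. Lemma \ref{lm:PS} and \eqref{eq:Q} give
\[
\int_{\B\setminus E_1}\Phi(U^2)\,dV\le C''b^{-5/3},
\]
where $C$, $C'$ and $C''$ are absolute constants.

Since $V(E_n)\to0$, almost every point of $E_1$ lies in $E_{n-1}\setminus E_n$ for some $n\ge2$. That set has volume at most $A_\alpha e^{1-n}$, and $|U|\le S_n+r_n$ on it. Therefore
\[
\int_{E_1}\Phi(U^2)\,dV\le\int_{E_1}e^{U^2}dV\le eA_\alpha\sum_{n\ge2}e^{(S_n+r_n)^2-n}.
\]
Lemma \ref{lm:seq} below bounds this series by an absolute constant, which proves the theorem.
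\end{proof}

\begin{lemma}\label{lm:seq}
If $a_k\ge0$ and $\sum_{k\ge1}a_k^2=1$, then
\[
\sum_{n\ge1}e^{(S_n+r_n)^2-n}\le37e^3 .
\]
\end{lemma}

\begin{proof}
Put $d_n=n-S_n^2$. The Cauchy-Schwarz inequality gives $S_n^2\le n(1-r_n^2)$, so $d_n\ge nr_n^2\ge S_n^2r_n^2$. Hence
\begin{equation}\label{eq:tail}
(S_n+r_n)^2-n\le-d_n+2\sqrt{d_n}+1\le3-\frac{d_n}2 .
\end{equation}
Let $J=\{n\ge1:r_n^2\le1/2\}$, which contains all large $n$. For $n\notin J$ we have $d_n\ge nr_n^2\ge n/2$.

To handle $J$, let $\chi_n\in\ell^2$ be the indicator of $\{1,\dots,n\}$, and let $P$ be the orthogonal projection of $\ell^2$ onto $a^\perp$. As $\|Pv\|^2=\|v\|^2-\langle v,a\rangle^2$, we have $d_n=\|P\chi_n\|^2$. If $m<n$ both lie in $J$, then $(S_n-S_m)^2\le(n-m)r_m^2\le(n-m)/2$, and so
\[
\frac{n-m}2\le(n-m)-(S_n-S_m)^2=\|P\chi_n-P\chi_m\|^2\le2(d_n+d_m).
\]
In particular $d_n\to\infty$, so $d_n$ attains its minimum over $J$ at some index $n_0$. Applying the last display to the pair $\{n,n_0\}$ gives $d_n\ge|n-n_0|/8$ for all $n\in J$. Thus
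\[
\sum_{n\ge1}e^{-d_n/2}\le\sum_{n\ge1}e^{-n/4}+\sum_{j\in\mathbb Z}e^{-|j|/16}\le4+33,
\]
and the lemma follows from \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cons}]
The conformal covariance of the Paneitz operator (see \cite{Liu}) is the identity
\[
(-\Lap)(-\Lap-2)=\Big(\frac{1-|x|^2}{2}\Big)^4\Delta^2 .
\]
Since $(z-\frac94)(z+\frac14)=z(z-2)-\frac9{16}$, condition \eqref{eq:hardy} can be written as
\[
Q_{1/4}(u)+\frac{9-\lambda}{16}\int_{\B}u^2dV\le1 .
\]
Both terms on the left are nonnegative. Thus $Q_{1/4}(u)\le1$, and Theorem \ref{th:main} bounds the first integral in the statement. The second is then bounded as well, because $dx\le dV$, the ball has finite Lebesgue measure, and $e^t\le2+2\Phi(t)$ for $t\ge0$. If $\lambda<9$, we also have $\int_{\B}u^2dV\le16/(9-\lambda)$, which gives the last assertion.
\end{proof}

\begin{remark}
The constant $32\pi^2$ in Theorem \ref{th:main} cannot be increased. Indeed, the Paneitz identity gives
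\[
Q_\alpha(u)=\int_{\B}|\Delta u|^2dx+\Big(\alpha-\frac14\Big)\int_{\B}|\grad u|^2dV-\frac{9\alpha}4\int_{\B}u^2dV .
\]
If $u$ is supported in $\{|x|<\delta\}$ with $\delta\le1/2$, the Euclidean Poincar\'e inequality yields $Q_\alpha(u)\le(1+c_\alpha\delta^2)\int|\Delta u|^2dx$. For small $\delta$, a larger constant would therefore contradict Theorem \ref{th:adams} on this ball.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. (2) 128 (1988), 385--398.

\bibitem{ANN} R. Arora, P. T. Nam and P.-T. Nguyen, \emph{Semiclassical Moser-Trudinger inequalities}, arXiv:2305.01456.

\bibitem{Bh} M. Bhowmik, \emph{Sharp Adams type inequalities for the fractional Laplace-Beltrami operator on noncompact symmetric spaces}, J. Geom. Anal. 34 (2024), Paper No. 211.

\bibitem{CH} R. Camporesi and A. Higuchi, \emph{Spectral functions and zeta functions in hyperbolic spaces}, J. Math. Phys. 35 (1994), 4217--4246.

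\bibitem{CX} J.-Y. Chemin and C.-J. Xu, \emph{Inclusions de Sobolev en calcul de Weyl-H\"ormander et champs de vecteurs sous-elliptiques}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 719--751.

\bibitem{CM} H. Chen and L. Ma, \emph{Logarithmic Sobolev and exponential inequalities for submanifolds in Cartan-Hadamard manifolds}, arXiv:2611.01610.

\bibitem{FM} L. Fontana and C. Morpurgo, \emph{Adams inequalities for Riesz subcritical potentials}, arXiv:1906.07784.

\bibitem{He} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Amer. Math. Soc., Providence, RI, 2008.

\bibitem{IMN} S. Ibrahim, N. Masmoudi and K. Nakanishi, \emph{Trudinger-Moser inequality on the whole plane with the exact growth condition}, J. Eur. Math. Soc. 17 (2015), 819--835.

\bibitem{LL} N. Lam and G. Lu, \emph{A new approach to sharp Moser-Trudinger and Adams type inequalities: a rearrangement-free argument}, J. Differential Equations 255 (2013), 298--325.

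\bibitem{LLY1} J. Li, G. Lu and Q. Yang, \emph{Fourier analysis and optimal Hardy-Adams inequalities on hyperbolic spaces of any even dimension}, Adv. Math. 333 (2018), 350--385.

\bibitem{LLY2} J. Li, G. Lu and Q. Yang, \emph{Sharp Adams and Hardy-Adams inequalities of any fractional order on hyperbolic spaces of all dimensions}, Trans. Amer. Math. Soc. 373 (2020), 3483--3513.

\bibitem{Liu} G. Liu, \emph{Sharp higher-order Sobolev inequalities in the hyperbolic space $\mathbb H^n$}, Calc. Var. Partial Differential Equations 47 (2013), 567--588.

\bibitem{LY} G. Lu and Q. Yang, \emph{Sharp Hardy-Adams inequalities for bi-Laplacian on hyperbolic space of dimension four}, Adv. Math. 319 (2017), 567--598; arXiv:1703.08149.

\bibitem{MS} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.

\bibitem{MST} G. Mancini, K. Sandeep and C. Tintarev, \emph{Trudinger-Moser inequality in the hyperbolic space $\mathbb H^N$}, Adv. Nonlinear Anal. 2 (2013), 309--324.

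\bibitem{Ma} D. E. Marshall, \emph{A new proof of a sharp inequality concerning the Dirichlet integral}, Ark. Mat. 27 (1989), 131--137.

\bibitem{Mz} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer-Verlag, Berlin, 1985.

\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{Ru} M. Rumin, \emph{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. 20 (2010), 817--844.

\bibitem{Tr} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\bibitem{WY} G. Wang and D. Ye, \emph{A Hardy-Moser-Trudinger inequality}, Adv. Math. 230 (2012), 294--320.

\end{thebibliography}

\end{document}
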